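\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbf H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\Sg}{\Sigma}
\newcommand{\av}{\operatorname{av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title{Intrinsic diameter and mean curvature of closed surfaces: beyond the axisymmetric case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Topping's conjecture, proved in 2026, bounds the extrinsic diameter of a closed surface in $\R^3$ by its total mean curvature, with the constant given by a long cylinder. We show that the same inequality is false for the intrinsic diameter, even for embedded mean-convex spheres. We then prove that the cylinder does give the optimal constant when the intrinsic diameter is bounded in terms of area and conformal Willmore energy, for every topology and in every codimension.
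\end{abstract}

\noindent\textbf{Keywords:} intrinsic diameter, Topping's inequality, Willmore functional, Green's function, generating curves.
\medskip

\noindent\textbf{AMS subject classification:} 53A05, 53C42 (49Q10).

\section{Introduction and main results}

Let $\Sg$ be a closed connected surface immersed in $\R^n$. We denote by $|\Sg|$ its area, by $d(\Sg)$ its diameter in the induced Riemannian metric, and by $\HH$ the trace of its second fundamental form. For a long round cylinder closed by two caps, the inequalities
\begin{align}
 2\pi\, d(\Sg)&\le \int_\Sg|\HH|\,dA, \label{eq:L1}\\
 4\pi^2\, d(\Sg)^2&\le |\Sg|\int_\Sg|\HH|^2\,dA \label{eq:L2}
\end{align}
are asymptotically equalities. The first implies the second, and both hold for spheres of revolution.

We prove that without symmetry \eqref{eq:L1} is false, whereas \eqref{eq:L2} holds for all immersed spheres. With the conformal form of the Willmore energy on the right-hand side, it holds for all closed surfaces.
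\medskip

Diameter bounds of this kind are a basic compactness tool for curvature energies. Simon \cite{Simon} bounded the extrinsic diameter by the area and the Willmore energy. Topping \cite{T98} obtained the constant $\pi^2$ in the extrinsic version of \eqref{eq:L2}, and conjectured the extrinsic version of \eqref{eq:L1} in $\R^3$. The conjecture was recently proved by Topping \cite{T26} for embedded surfaces and by Miura \cite{M26} for immersed ones. Their proofs estimate the mean width, which gives no upper bound for distances measured along the surface.

For the intrinsic diameter, Topping \cite{T08} proved \eqref{eq:L1} with $\pi/16$ in place of $2\pi$. This estimate has been extended to curved ambient spaces, to surfaces with boundary and to varifolds; see \cite{WZ,M22,MS,FS,CMK,KLR}. In \cite[Section 1.1]{T26} the loss of the precise constant is presented as the price of controlling the intrinsic diameter. The question we answer is whether this price has to be paid. To our knowledge, neither \eqref{eq:L1} nor \eqref{eq:L2} had been decided for general spheres, even in $\R^3$.

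Our starting point is the work of Choksi and Veneroni \cite{CV} on axisymmetric minimizers of the Helfrich energy. Their compactness theorem rests on the bound
\begin{equation}\label{eq:CV}
 2\pi\,\ell(\g)\le |\Sg|^{1/2}\big(\|k_1\|_{L^2(\Sg)}+\|k_2\|_{L^2(\Sg)}\big)
\end{equation}
for the length of the generating curve $\g$ in terms of the principal curvatures \cite[Section 2.3]{CV}. They split the unit tangent of $\g$ into its radial and axial parts. The axial part is read as the curvature along the parallels, and an integration by parts turns the radial part into the curvature along the meridians. Inequality \eqref{eq:L1} for spheres of revolution is contained in the work of Helmers \cite[Lemma 2.4]{Helmers}; see also \cite{M21}. We show that the argument behind \eqref{eq:CV} can be carried out on a surface with no symmetry.

\subsection{The class of surfaces}

All surfaces and immersions are smooth. Surfaces are closed and connected, but not necessarily orientable. A \emph{Cartan--Hadamard manifold} is a complete simply connected Riemannian manifold of nonpositive sectional curvature; $\R^n$ is an example.

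\paragraph{Notation.} We write $\II$ for the second fundamental form, $\II^\circ$ for its trace-free part, $K$ for the Gaussian curvature and $\chi(\Sg)$ for the Euler characteristic. For an embedded surface in $\R^3$, $H=k_1+k_2$ is the scalar mean curvature, equal to $2$ on the unit sphere.
\medskip

Our main results are the following.

\begin{theo}\label{th:false}
There exist $\delta>0$ and an embedded sphere $\Sg\subset\R^3$ with $H>0$ such that
\begin{equation}\label{eq:false}
 2\pi\,d(\Sg)\ge(1+\delta)\int_\Sg|H|\,dA .
\end{equation}
Moreover, \eqref{eq:false} holds with the same $\delta$ for some embedded surface of each genus.
\end{theo}

\begin{theo}\label{th:true}
Let $\Sg$ be immersed in a Cartan--Hadamard manifold of any dimension. Then
\begin{equation}\label{eq:main}
 4\pi^2\,d(\Sg)^2<|\Sg|\left(\int_\Sg|\HH|^2\,dA+8\pi\big(2-\chi(\Sg)\big)\right).
\end{equation}
In particular, \eqref{eq:L2} holds for every immersed sphere, and every closed connected surface in $\R^n$ satisfies
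\begin{equation}\label{eq:conf}
 4\pi^2\,d(\Sg)^2<|\Sg|\left(16\pi+2\int_\Sg|\II^\circ|^2\,dA\right).
\end{equation}
The constant $4\pi^2$ cannot be increased, even for a fixed topological type in $\R^3$.
\end{theo}

For spheres, Theorem \ref{th:true} improves the diameter bound that follows from \cite{T08} by a factor of $32$. Theorem \ref{th:false} shows that it cannot be obtained from an $L^1$ inequality by Cauchy--Schwarz, which is how its extrinsic counterpart in $\R^3$ follows from \cite{T26,M26}.

\begin{cor}\label{cor}
\textup{(i)} For every immersed sphere in $\R^3$, either choice of normal and every $H_0\in\R$,
\[
 2\pi\,d(\Sg)<|\Sg|^{1/2}\|H-H_0\|_{L^2(\Sg)}+|H_0|\,|\Sg| .
\]
\textup{(ii)} There is $\tau_*\in(1,2]$ with the following property. For $\tau\in[1,\infty)$, the inequality
$2\pi\,d(\Sg)\le|\Sg|^{1-1/\tau}\|H\|_{L^\tau(\Sg)}$
holds for all immersed spheres in $\R^3$ if and only if $\tau\ge\tau_*$.
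\end{cor}

\subsection{Discussion}

\emph{On convexity.} The sphere in Theorem \ref{th:false} is a long thin tube with strictly convex sections. It cannot be chosen convex. Indeed, two points of a convex surface lie on a plane section, of perimeter $P$ say, so their distance is at most $P/2$. The integral $\int_\Sg H\,dA$ is $4\pi$ times the mean width, and the section has mean width $P/4$. Since mean width is monotone under inclusion, \eqref{eq:L1} follows.
\medskip

\emph{On the mechanism of the counterexample.} If a nearly polygonal tube is slightly twisted, its edges become longer, while its total mean curvature per unit height changes much less. This does not yet make all paths long, because a path can travel along the faces. We therefore corrugate the faces. The cost of a corrugation is weighted by the curvature of the section, which is small on the faces, while its effect on length carries no such weight.
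\medskip

\emph{On what is not proved.} We do not determine the best constant in the intrinsic $L^1$ inequality, nor the value of $\tau_*$. We also do not know whether the term $8\pi(2-\chi(\Sg))$ can be dropped from \eqref{eq:main}.

\subsection{Plan of the paper and structure of the proofs}

In Section \ref{ssec:rev} we recall the axisymmetric argument. In Section \ref{ssec:green} we replace the generating curve by the gradient lines of a Green's function, and the parallels by its level curves. The unit-speed relation for the generating curve is replaced by a weighted form of Fenchel's inequality (Section \ref{ssec:par}). The integration by parts is replaced by a weighted form of the Gauss equation (Section \ref{ssec:length}). The main point is that one weight suits both steps and loses nothing on the cylinder. Integrating a Bochner identity over the level sets of a harmonic function is a well-established technique; see, e.g., \cite{Stern}.

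Section \ref{sec:tubes} reduces Theorem \ref{th:false} to an inequality for two periodic functions, and then constructs them. We use two classical devices there: corrugations, as in \cite{Kuiper}, and subsolutions of a Hamilton--Jacobi equation as lower bounds for length, as in \cite{FaSi}. The proofs are completed in Sections \ref{ssec:pf2} and \ref{ssec:pf1}.

\section{Preliminaries and geometrical inequalities}

\subsection{Surfaces of revolution}\label{ssec:rev}

Let a sphere be generated by $\g=(\g_1,\g_2):[0,\ell]\to\R^2$, parametrized by arc length, where $\g_1$ is the distance from the axis. Write $\dot\g=(\cos\alpha,\sin\alpha)$, so that $k_1=\dot\alpha$ and $k_2=\sin\alpha/\g_1$. Since $\g_1$ vanishes at the endpoints,
\begin{equation}\label{eq:axi}
 \ell=\int_0^\ell\big(\dot\g_1^2+\dot\g_2^2\big)\,dt
 =\int_0^\ell\g_1\sin\alpha\,(k_1+k_2)\,dt
 =\frac1{2\pi}\int_\Sg H\sin\alpha\,dA .
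\end{equation}
Any two points can be joined through one of the poles by a path of length at most $\ell$. Thus \eqref{eq:axi} gives both \eqref{eq:L1} and \eqref{eq:CV}.

\subsection{Meridians and parallels of a general surface}\label{ssec:green}

For the rest of Section 2, $\Sg$ is immersed in a Cartan--Hadamard manifold $M$, and $p\ne q$ are points of $\Sg$. Let $G$ solve
\[
 \Delta G=2\pi(\delta_p-\delta_q)\qquad\text{on }\Sg .
\]
A solution exists because the right-hand side has total mass zero. In an isothermal coordinate $z$ centered at $p$, the function $G-\log|z|$ is harmonic; at $q$ the same is true of $G+\log|z|$. Hence $\partial_zG$ is meromorphic in every isothermal chart, with simple poles at $p$ and $q$. By unique continuation it has finitely many zeros $z_1,\dots,z_L$, of orders $k_1,\dots,k_L\ge1$. (The principal curvatures will not be used again.) Let $Z=\{p,q,z_1,\dots,z_L\}$, and on $\Sg\setminus Z$ set
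\[
 \rho:=|\nabla G|^{-1},\qquad \lambda:=\log\rho .
\]
In an isothermal coordinate centered at a point of $Z$,
\begin{equation}\label{eq:local}
 \lambda=-k\log|z|+\text{a smooth function},
\end{equation}
where $k=k_j$ at $z_j$ and $k=-1$ at $p$ and $q$. The index of $\nabla G$ at that point is $-k$, so the Poincar\'e--Hopf theorem gives
\begin{equation}\label{eq:PH}
 \sum_{j=1}^L k_j=2-\chi(\Sg).
\end{equation}

Near any point of $\Sg\setminus Z$ we use the coordinates $s=G$ and a harmonic conjugate $\theta$ of $G$. In them the metric is
\[
 \rho^2(ds^2+d\theta^2).
\]
The function $\theta$ is defined up to a sign and a constant, and none of the scalar quantities below depends on this choice. In particular, $ds\,d\theta=\rho^{-2}dA$ is a globally defined measure.

For a regular value $s$, the level set $\Gamma_s=\{G=s\}$ is a finite union of closed curves, which we call \emph{parallels}. On $\Gamma_s$ the measure $d\theta$ is $|\nabla G|$ times arc length. The divergence theorem therefore gives
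\begin{equation}\label{eq:flux}
 \int_{\Gamma_s}d\theta=2\pi .
\end{equation}
By the coarea formula, an integral with respect to $ds\,d\theta$ can be computed by integrating first over $\Gamma_s$ and then in $s$. We define
\begin{equation}\label{eq:ell}
 \ell:=\frac1{2\pi}\int_\Sg\rho\,ds\,d\theta=\frac1{2\pi}\int_\Sg|\nabla G|\,dA ,
\end{equation}
which is finite by \eqref{eq:local}. If $\Sg$ is a sphere of revolution with poles $p$ and $q$, then $\theta$ is the longitude, $\rho=\g_1$, and $\ell$ is the length of the generating curve.

\begin{lemma}\label{lem:dist}
The intrinsic distance between $p$ and $q$ is at most $\ell$.
\end{lemma}

\begin{proof}
Let $f=\dist_\Sg(p,\cdot)$, which is $1$-Lipschitz. For regular values $s_1<s_2$,
\[
 \int_{\Gamma_{s_2}}f\,d\theta-\int_{\Gamma_{s_1}}f\,d\theta
 =\int_{\{s_1<G<s_2\}}\langle\nabla f,\nabla G\rangle\,dA\le2\pi\ell .
\]
As $s_1\to-\infty$ and $s_2\to+\infty$, the two level sets shrink to $p$ and $q$. By \eqref{eq:flux}, the left-hand side tends to $2\pi f(q)$.
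\end{proof}

\subsection{A bound on the parallels}\label{ssec:par}

We use Fenchel's theorem in the following form: \emph{a smooth closed regular curve in a Cartan--Hadamard manifold has total curvature at least $2\pi$}. See \cite{Borsuk} for $\R^n$ and \cite{BH,Tsu} for the general case. The statement for curves with self-intersections follows from the one for simple curves by a $C^2$-small perturbation in $M\times\R$.

The next lemma is of the type that appears in the study of minimal annuli \cite{OS,BB,LY}, where it is related to the ovals problem of Benguria and Loss \cite{BL}. We make no claim of novelty for it, and include the short proof.

\begin{lemma}\label{lem:fenchel}
Consider a smooth closed regular curve in $M$, parametrized by $\theta\in\R/P\mathbb Z$ with $0<P\le2\pi$. Let $T$ be its unit tangent and $T_\theta$ the covariant derivative of $T$. Then every smooth real $P$-periodic function $\psi$ satisfies
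\[
 \int_0^P\big(4\psi_\theta^2+\psi^2|T_\theta|^2\big)\,d\theta\ge\int_0^P\psi^2\,d\theta .
\]
\end{lemma}

\begin{proof}
The total curvature is $\Theta=\int_0^P|T_\theta|\,d\theta\ge2\pi$. Define
\[
 \omega(\theta):=\frac\pi\Theta\int_0^\theta|T_\theta|,\qquad Y:=\psi e^{i\omega}.
\]
Then $Y$ is of class $C^1$, $Y(\theta+P)=-Y(\theta)$, and
\[
 |Y_\theta|^2=\psi_\theta^2+\psi^2\omega_\theta^2\le\psi_\theta^2+\tfrac14\psi^2|T_\theta|^2 .
\]
Expanding $Y$ in the functions $e^{i(2j+1)\pi\theta/P}$, $j\in\mathbb Z$, we obtain
\[
 \int_0^P|Y_\theta|^2\,d\theta\ge\frac{\pi^2}{P^2}\int_0^P|Y|^2\,d\theta\ge\frac14\int_0^P\psi^2\,d\theta .\qedhere
\]
\end{proof}

\subsection{A bound on the length}\label{ssec:length}

Fix $r>0$, which will play the role of the radius of the comparison cylinder. On $\Sg\setminus Z$ define
\begin{equation}\label{eq:weights}
 \varphi:=\frac{2\rho}{r+\rho},\qquad m:=\frac{4r\rho}{(r+\rho)^2}.
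\end{equation}
As functions of $\lambda=\log\rho$, they satisfy
\begin{equation}\label{eq:ode}
 0<\varphi<2,\qquad 2\frac{d\varphi}{d\lambda}=m=2\varphi-\varphi^2,\qquad
 \frac{d\log m}{d\lambda}=1-\varphi .
\end{equation}
Let $E=\rho^{-1}\partial_s$ and $T=\rho^{-1}\partial_\theta$. We write $\nabla_0$, $\dv_0$ and $\Delta_0$ for the operators of the flat metric $ds^2+d\theta^2$.

\begin{lemma}\label{lem:point}
On $\Sg\setminus Z$,
\begin{equation}\label{eq:point}
 \rho^2|\HH|^2+\dv_0\big(2\varphi\nabla_0\lambda\big)\ge m\big(|T_\theta|^2+\lambda_\theta^2\big),
\end{equation}
where $T_\theta$ is the covariant derivative in $M$.
\end{lemma}

\begin{proof}
Introduce the normal vectors
\[
 h:=\rho\HH,\qquad a:=\rho\,\II(T,T),\qquad b:=\rho\,\II(E,T),
\]
so that $\rho\,\II(E,E)=h-a$. For the metric $e^{2\lambda}(ds^2+d\theta^2)$, the intrinsic derivative of $T$ in the direction $\partial_\theta$ is $-\lambda_sE$. Hence $T_\theta=-\lambda_sE+a$, and
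\begin{equation}\label{eq:split}
 |T_\theta|^2=\lambda_s^2+|a|^2 .
\end{equation}
On a surface of revolution, \eqref{eq:split} is the relation $1=\dot\g_1^2+\dot\g_2^2$ used in \eqref{eq:axi}.

Let $\overline K\le0$ be the sectional curvature of $M$ on the tangent plane of $\Sg$. The Gauss equation gives
\[
 \Delta_0\lambda=-\rho^2K=-\rho^2\overline K-\langle h-a,a\rangle+|b|^2\ge|a|^2-\langle h,a\rangle .
\]
Using \eqref{eq:ode}, we compute
\begin{align*}
 |h|^2+\dv_0(2\varphi\nabla_0\lambda)
 &=|h|^2+m|\nabla_0\lambda|^2+2\varphi\Delta_0\lambda\\
 &\ge|h|^2-2\varphi\langle h,a\rangle+2\varphi|a|^2+m|\nabla_0\lambda|^2\\
 &=|h-\varphi a|^2+m\big(|a|^2+\lambda_s^2+\lambda_\theta^2\big).
\end{align*}
We drop the first term and apply \eqref{eq:split}.
\end{proof}

\begin{prop}\label{prop:length}
Let $B:=\int_\Sg|\HH|^2\,dA+8\pi(2-\chi(\Sg))$. Then
\[
 4\pi^2\ell^2<|\Sg|\,B .
\]
\end{prop}

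\begin{proof}
\textbf{Step I.} \emph{Integration over $\Sg$.} Remove from $\Sg$ the coordinate discs $\{|z|<\eta\}$ around the points of $Z$, and integrate \eqref{eq:point} with respect to $ds\,d\theta$ over the remaining set. The flux of $2\varphi\nabla\lambda$ through a curve is conformally invariant, so it can be computed in the coordinate $z$. By \eqref{eq:local}, the flux out of a disc is
\[
 \int_{|z|=\eta}2\varphi\Big(-\frac k\eta+O(1)\Big)\,|dz| .
\]
At $p$ and $q$ we have $\varphi\to0$, and the flux tends to $0$ as $\eta\to0$. At $z_j$ we have $\varphi\to2$, and the flux tends to $-8\pi k_j$. The integral of the divergence term is minus the sum of these fluxes. By \eqref{eq:PH}, it tends to $8\pi(2-\chi(\Sg))$. Since the right-hand side of \eqref{eq:point} is nonnegative, monotone convergence gives
\begin{equation}\label{eq:stepI}
 B\ge\int_\Sg m\big(|T_\theta|^2+\lambda_\theta^2\big)\,ds\,d\theta .
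\end{equation}

\textbf{Step II.} \emph{Integration over the parallels.} Let $\psi=\sqrt m$. By \eqref{eq:ode},
\[
 4\psi_\theta^2=m(1-\varphi)^2\lambda_\theta^2\le m\lambda_\theta^2 .
\]
By \eqref{eq:flux}, each parallel has $\theta$-period at most $2\pi$, so Lemma \ref{lem:fenchel} applies to it. We sum over the components of $\Gamma_s$ and integrate over the regular values $s$, which are all values but finitely many. Together with \eqref{eq:stepI}, this yields
\begin{equation}\label{eq:stepII}
 B\ge\int_\Sg m\,ds\,d\theta .
\end{equation}

\textbf{Step III.} \emph{Choice of $r$.} With $x=\rho/r$,
\[
 m-(2x-x^2)=\frac{x(x-1)^2(x+2)}{(1+x)^2}\ge0 .
\]
The inequality is strict near $p$. Since $\int\rho\,ds\,d\theta=2\pi\ell$ and $\int\rho^2\,ds\,d\theta=|\Sg|$, we deduce from \eqref{eq:stepII} that
\[
 B>\frac{4\pi\ell}r-\frac{|\Sg|}{r^2}.
\]
For $r=|\Sg|/(2\pi\ell)$, the right-hand side equals $4\pi^2\ell^2/|\Sg|$.
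\end{proof}

\subsection{Proof of Theorem \ref{th:true}}\label{ssec:pf2}

Choose $p$ and $q$ at distance $d(\Sg)$. Lemma \ref{lem:dist} and Proposition \ref{prop:length} give \eqref{eq:main}. In $\R^n$ we have $2|\II^\circ|^2=|\HH|^2-4K$. By the Gauss--Bonnet theorem, $B=16\pi+2\int_\Sg|\II^\circ|^2\,dA$, which proves \eqref{eq:conf}.

For optimality, take a cylinder of radius $1$ and length $\Lambda$ in $\R^3$. Close it with two fixed immersed caps, chosen so that $\Sg$ has the prescribed topology. Then $d(\Sg)\ge\Lambda$, while both $|\Sg|$ and $B$ equal $2\pi\Lambda+O(1)$ as $\Lambda\to\infty$. \qed

\section{Construction of a counterexample}\label{sec:tubes}

\subsection{Tubes with convex sections}

Let $\T=\R/2\pi\mathbb Z$, and let $\av(\cdot)$ denote the mean value over $\T$ or $\T^2$. We call $u\in C^\infty(\T\times\R)$, written $u=u(v,t)$, a \emph{generator} if
\[
 R:=u+u_{vv}>0 .
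\]
Let $\mathbf n(v)=(\cos v,\sin v)$ and $y=u\,\mathbf n+u_v\mathbf n'$. Then
\[
 y_v=R\,\mathbf n',\qquad y_t=u_t\mathbf n+u_{vt}\mathbf n' .
\]
Each curve $y(\cdot,t)$ is therefore simple, closed and strictly convex, with support function $u(\cdot,t)$. For $\e>0$ the map
\begin{equation}\label{eq:tube}
 X(v,t):=\big(\e y(v,t),\,t\big)\in\R^3
\end{equation}
parametrizes an embedded tube. With $W=(1+\e^2u_t^2)^{1/2}$, its metric and area element are
\begin{equation}\label{eq:metric}
 g=\e^2(R\,dv+u_{vt}\,dt)^2+W^2dt^2,\qquad dA=\e RW\,dv\,dt .
\end{equation}

\begin{lemma}[Total mean curvature]\label{lem:H}
For the tube \eqref{eq:tube},
\begin{equation}\label{eq:HdA}
 H\,dA=\left(1+\e^2\,\frac{u_{vt}^2-Ru_{tt}}{W^2}\right)dv\,dt .
\end{equation}
If $u$ is $2\pi$-periodic in $t$, then
\begin{equation}\label{eq:cost}
 \int_{\{0\le t\le2\pi\}}H\,dA\le4\pi^2\big(1+\e^2\av(u_t^2)\big).
\end{equation}
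\end{lemma}

\begin{proof}
The outer unit normal is $\nu=(\mathbf n,-\e u_t)/W$, and
\[
 \nu_v\cdot X_v=\frac{\e R}W,\qquad \nu_v\cdot X_t=0,\qquad \nu_t\cdot X_t=-\frac{\e u_{tt}}W .
\]
By \eqref{eq:metric}, $g^{vv}=(W^2+\e^2u_{vt}^2)/(\e RW)^2$ and $g^{tt}=W^{-2}$. This gives \eqref{eq:HdA}.

Now let $u$ be periodic. We have $\e u_{tt}/W^2=\partial_t\arctan(\e u_t)$. Integrating by parts on $\T^2$, first in $t$ and then in $v$, we find
\begin{align*}
 -\int_{\T^2}\frac{\e^2Ru_{tt}}{W^2}
 &=\int_{\T^2}\e(u_t+u_{tvv})\arctan(\e u_t)\\
 &=\int_{\T^2}\e u_t\arctan(\e u_t)-\int_{\T^2}\frac{\e^2u_{vt}^2}{W^2}.
\end{align*}
The integral in \eqref{eq:cost} thus equals $\int_{\T^2}\big(1+\e u_t\arctan(\e u_t)\big)$. We conclude by using $x\arctan x\le x^2$.
\end{proof}

To bound the length of all paths along the tube at once, we look for a perturbation of the height function whose gradient has norm less than $1$. For a periodic generator $u$ and $S\in C^\infty(\T^2)$, define
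\begin{equation}\label{eq:Q}
 Q[u,S]:=u_t^2-2S_t+\frac{2u_{vt}S_v}R-\frac{S_v^2}{R^2}.
\end{equation}

\begin{lemma}[Perturbed height function]\label{lem:grad}
Let $u$ and $S$ be fixed, and let $f=t+\e^2S$. Then, uniformly on the tube as $\e\to0$,
\[
 |\nabla f|^2=1-\e^2Q[u,S]+O(\e^4).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:metric}, the vector fields $(\e R)^{-1}\partial_v$ and $W^{-1}(\partial_t-R^{-1}u_{vt}\partial_v)$ are orthonormal. Hence
\[
 |\nabla f|^2=\e^2\frac{S_v^2}{R^2}+\frac{\big(1+\e^2(S_t-u_{vt}S_v/R)\big)^2}{1+\e^2u_t^2},
\]
and it remains to expand in $\e$.
\end{proof}

Lemmas \ref{lem:H} and \ref{lem:grad} show which quantities have to be compared. To second order in $\e$, the relative gain in length is at least $\frac12\e^2\min Q$, and the relative increase in total mean curvature is at most $\e^2\av(u_t^2)$.

\subsection{Twisting and corrugating}

\begin{prop}\label{prop:pair}
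There exist a generator $u\in C^\infty(\T^2)$ and a function $S\in C^\infty(\T^2)$ such that
\begin{equation}\label{eq:goal}
 \min_{\T^2}Q[u,S]>2\av(u_t^2).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step I.} \emph{The section.} For an integer $k\ge2$ let
\[
 R_0(\xi):=1+2\sum_{j\ge1}2^{-j/2}\cos(jk\xi),\qquad
 u_0(\xi):=1-2\sum_{j\ge1}\frac{2^{-j/2}}{j^2k^2-1}\cos(jk\xi).
\]
The function $R_0$ is a Poisson kernel evaluated at $k\xi$, so it is smooth and positive. Moreover,
\[
 u_0+u_0''=R_0,\qquad \av(R_0^2)=1+2\sum_{j\ge1}2^{-j}=3 .
\]
As $k\to\infty$, $u_0\to1$ in $C^1(\T)$. Consequently
\begin{equation}\label{eq:limits}
 c:=\max\big(u_0^2+u_0'^2\big)\to1,\qquad
 \beta:=\tfrac13\av(u_0R_0)=\tfrac13\av\big(u_0^2-u_0'^2\big)\to\tfrac13 .
\end{equation}

\textbf{Step II.} \emph{The twist.} Let $\sigma:=u_0-\beta R_0$. By the choice of $\beta$ we have $\av(R_0\sigma)=0$, so there is $S_0\in C^\infty(\T)$ with $S_0'=R_0\sigma$. From now on, functions of one variable are evaluated at $\xi=v-t$. For the pair $u_0(v-t)$, $S_0(v-t)$, the expression \eqref{eq:Q} equals
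\begin{align*}
 Q_0&:=u_0'^2+2R_0\sigma-2u_0''\sigma-\sigma^2\\
 &\phantom{:}=u_0'^2+2u_0\sigma-\sigma^2=u_0'^2+u_0^2-\beta^2R_0^2 .
\end{align*}
Set $V:=c-Q_0$, so that $V\ge\beta^2R_0^2$. By \eqref{eq:limits},
\[
 \av\big(u_0'^2+V\big)=c-\av(u_0^2)+3\beta^2\to\tfrac13\qquad\text{as }k\to\infty .
\]
Since $c\to1$, we can fix $k$ so large that $V>0$ and
\begin{equation}\label{eq:gap}
 c>2\av\big(u_0'^2+V\big).
\end{equation}

\textbf{Step III.} \emph{The corrugation.} Define smooth functions on $\T$ by
\[
 w:=\sqrt{2V},\qquad b_1:=w'\sigma-u_0'w,\qquad b_2:=V/4 .
\]
For a positive integer $N$ let
\[
 u:=u_0+\frac wN\sin Nt,\qquad
 S:=S_0+\frac1N\big(b_1\sin Nt+b_2\sin2Nt\big).
\]
These are smooth functions on $\T^2$. Up to errors which are $O(1/N)$ uniformly,
\begin{gather*}
 R=R_0,\qquad u_t=-u_0'+w\cos Nt,\qquad u_{vt}=-u_0''+w'\cos Nt,\\
 S_v=R_0\sigma,\qquad S_t=-R_0\sigma+b_1\cos Nt+2b_2\cos2Nt .
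\end{gather*}
In particular, $u$ is a generator for large $N$. We substitute in \eqref{eq:Q} and use $w^2\cos^2Nt=V+V\cos2Nt$:
\begin{align*}
 Q[u,S]&=Q_0+V+2\big(w'\sigma-u_0'w-b_1\big)\cos Nt+(V-4b_2)\cos2Nt+O(1/N)\\
 &=c+O(1/N).
\end{align*}
Computing the mean in the variables $(\xi,t)$, we also find
\[
 \av(u_t^2)=\av\big(u_0'^2+V\big)+O(1/N).
\]
By \eqref{eq:gap}, inequality \eqref{eq:goal} holds for large $N$.
\end{proof}

\subsection{Proofs of Theorem \ref{th:false} and Corollary \ref{cor}}\label{ssec:pf1}

\begin{proof}[Proof of Theorem \ref{th:false}]
Fix $u$ and $S$ as in Proposition \ref{prop:pair}. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[0,\infty)$. For a positive integer $J$ set
\[
 u^J(v,t):=1+\zeta(t)\,\zeta(2\pi J-t)\,\big(u(v,t)-1\big).
\]
For each $t$ this is a convex combination of $1$ and $u(\cdot,t)$, so $u^J$ is a generator. Its derivatives are bounded uniformly in $J$. By \eqref{eq:HdA}, the tube generated by $u^J$ has $H>0$ for all $\e$ below a threshold which does not depend on $J$.

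Let $\mu:=\max|\nabla f|$, where $f=t+\e^2S$ and the maximum is taken on the periodic tube generated by $u$. By Lemma \ref{lem:grad},
\[
 \kappa:=\frac1{\mu\,\big(1+\e^2\av(u_t^2)\big)}
 =1+\e^2\Big(\tfrac12\min Q[u,S]-\av(u_t^2)\Big)+O(\e^4).
\]
By \eqref{eq:goal}, we can fix $\e$ below the threshold and such that $\kappa>1$.

For $t\le-1$ and $t\ge2\pi J+1$, the tube generated by $u^J$ is a round cylinder of radius $\e$. We cut it at $t=-2$ and $t=2\pi J+2$, and attach two fixed smooth convex caps of revolution with $H>0$. The result is an embedded sphere $\Sg_J$ with $H>0$. By periodicity, its two parts outside the slab $\{0\le t\le2\pi J\}$ are independent of $J$ up to translation. Thus \eqref{eq:cost} gives
\begin{equation}\label{eq:upper}
 \int_{\Sg_J}|H|\,dA\le4\pi^2J\big(1+\e^2\av(u_t^2)\big)+C,
\end{equation}
with $C$ independent of $J$.

Inside the slab, $\Sg_J$ coincides with the periodic tube. Every path in $\Sg_J$ from one cap to the other contains an arc which stays in the slab and joins $\{t=0\}$ to $\{t=2\pi J\}$. Along this arc $f$ increases by at least $2\pi J-2\e^2\max|S|$. Therefore
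\begin{equation}\label{eq:lower}
 d(\Sg_J)\ge\frac{2\pi J-2\e^2\max|S|}\mu .
\end{equation}
Combining \eqref{eq:upper} and \eqref{eq:lower}, we obtain
\[
 \liminf_{J\to\infty}\frac{2\pi\,d(\Sg_J)}{\int_{\Sg_J}|H|\,dA}\ge\kappa>1 .
\]
Hence \eqref{eq:false} holds with $\delta=(\kappa-1)/2$ for all large $J$.

To obtain any other genus, replace the upper cap by a fixed embedded cap of that genus lying in $\{t\ge2\pi J+2\}$. This changes only the constant $C$ in \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from Theorem \ref{th:true} with $\chi(\Sg)=2$ and the triangle inequality in $L^2(\Sg)$.

For part (ii), the function $\tau\mapsto|\Sg|^{1-1/\tau}\|H\|_{L^\tau(\Sg)}$ is continuous and nondecreasing for each $\Sg$. The set of exponents for which the inequality holds on all spheres is therefore closed, and contains $[\tau,\infty)$ whenever it contains $\tau$. It contains $2$ by Theorem \ref{th:true}, and it does not contain $1$ by Theorem \ref{th:false}.
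\end{proof}

\end{document}
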